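# Black Hole Evaporation along Interacting Strings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the Hawking flux along a macroscopic string through first order in the interactions of its transverse modes, one order beyond existing results. The spectrum remains a Planck distribution times a greybody factor, but its temperature exceeds that of the black hole by a universal amount proportional to the flux. The corrected power is ultraviolet and infrared finite, and the angular random walk predicted earlier is absent. For the $T\bar T$ completion of the string at large central charge we find the power to all orders.

## 1. Introduction

A string hanging into a black hole is one of the simplest interacting quantum systems with a horizon. Lawrence and Martinec [1] showed that its transverse modes carry away a power of order $1/r_h^2$, where $r_h$ is the horizon radius. They also estimated that the radiation drives a random walk in the angular coordinates, and pointed out that the associated infrared divergence might make corrections to the flux large. Frolov and Fursaev [2] included the greybody factor in four dimensions and proposed using strings to mine black holes, a process whose limits were analyzed by Brown [3]. The power found in [2] is still the one in use [4].

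To our knowledge, every calculation of this power has stopped at the quadratic action. For a $D$-dimensional Schwarzschild black hole, with $n=D-2$ angular and $N$ flat internal directions, that approximation gives

$$P_0=\frac{\pi N}{12}T_H^2+n\int_0^\infty\frac{d\omega}{2\pi}\,\frac{\omega\,\Gamma(\omega)}{e^{\omega/T_H}-1}\tag{1.1}$$

per semi-infinite string. Here $T_H$ is the Hawking temperature and $\Gamma$ is the greybody factor. A string of tension $\mu=1/2\pi\alpha'$ is not a free field, however, and (1.1) is the first term of an expansion in $1/\mu r_h^2$.

We will obtain the next term for all $D\ge4$ and all $N$. Through this order

$$P=\frac{\pi N}{12}T_s^2+n\int_0^\infty\frac{d\omega}{2\pi}\,\frac{\omega\,(\Gamma+\delta\Gamma)}{e^{\omega/T_s}-1},\qquad T_s=T_H\left(1+\frac{D-2}{D-3}\,\frac{P_0}{\mu}\right).\tag{1.2}$$

The string radiates at a temperature higher than that of the black hole. In particular each internal mode carries more than the black-body power $\pi T_H^2/12$, which is the most that the quadratic theory allows. The shift is independent of the regulator and of the higher couplings of the string. The correction $\delta\Gamma$ is a convergent integral over the free mode functions, and involves one tidal coupling. This settles the infrared question of [1] at first order. We also sum the series in a solvable model, where stationary emission ends at a finite temperature below the Hagedorn temperature.

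The mechanism has known relatives. A classical flux along a trailing string displaces the world-sheet horizon and changes its temperature [5]. Hawking phonons react back on an acoustic horizon [6]. The effect of a $\lambda\phi^4$ coupling on two-dimensional evaporation was studied in [7]. What is new here is the action of the string's Hawking flux on its own horizon, and the resulting power.

Section 2 gives the action to the required order, and section 3 the classical solutions we need. In section 4 we derive the wave equation corrected by the Hawking radiation. Section 5 contains the results for the wandering, the temperature and the power.

## 2. The string action beyond quadratic order

### 2.1 The background and the effective action

We set $\hbar=c=1$ and treat the string as a probe in the fixed Ricci-flat geometry

$$ds^2=-f\,dv^2+2\,dv\,dr+r^2d\Omega_n^2+dX\cdot dX,\qquad f=1-(r_h/r)^{D-3}.\tag{2.1}$$

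There are $N\geq0$ coordinates $X$. The metric of the $(v,r)$ plane is $g_{ab}$, its scalar curvature is $R$, and a prime denotes $d/dr$. With $\kappa=2\pi T_H=(D-3)/2r_h$ and $\nu=(D-2)/(D-3)$,

$$f'=2\kappa(1-f)^\nu,\qquad rf'=(n-1)(1-f),\qquad R=-f''=nf'/r.\tag{2.2}$$

The action of a long string is a derivative expansion in covariant quantities [8,9]. We assume parity invariance. The first terms after the area are then quadratic in the extrinsic curvature or linear in the spacetime curvature. The Ricci tensor vanishes, and the square of the mean curvature can be removed by a field redefinition. The Gauss equation relates what remains to the Euler density and to $\mathcal K$, the sectional curvature of spacetime along the world sheet. Thus

$$S=-\int d^2\sigma\sqrt{-\gamma}\,(\mu+\lambda\mathcal K+\dots),\tag{2.3}$$

where $\gamma$ is the induced metric. The dimensionless coupling $\lambda$ depends on the kind of string, and we leave it arbitrary.

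### 2.2 Expansion in static gauge

Take $(v,r)$ as world-sheet coordinates, so that $\sqrt{-g}=1$. Write a point of the sphere as $(\theta,\sqrt{1-\theta^2})$ with $\theta\in\mathbb R^n$, and define

$$M_{ab}=M^\theta_{ab}+M^X_{ab}=r^2\partial_a\theta\cdot\partial_b\theta+\partial_aX\cdot\partial_bX.$$

The sectional curvature of (2.1) is $R/2$ on the radial plane. It is $-f'/2r$ on a plane with one angular leg, and zero on a plane with an internal leg. To quadratic order, therefore,

$$\mathcal K=\frac{\tfrac12R-(f'/2r)\,{\rm tr}M^\theta}{1+{\rm tr}M}.$$

Dropping field-independent terms, we find

$$\mathcal L=-\mu\left[\tfrac12{\rm tr}M+\tfrac12r^2(\theta\cdot\partial\theta)^2+\tfrac18({\rm tr}M)^2-\tfrac14{\rm tr}M^2\right]+\frac{\lambda R}{4}\left[\frac Dn\,{\rm tr}M^\theta+{\rm tr}M^X\right].\tag{2.4}$$

The propagator is of order $1/\mu$. The first correction to the flux comes from one insertion of a quartic term or of $\lambda$.

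## 3. Classical physics

### 3.1 Mode solutions

Let $dx=dr/f$ and $t=v-x$. In the quadratic theory the $X$ are free massless fields. Each component of $\psi=\sqrt\mu\,r\theta$ obeys

$$-\psi_{xx}+V\psi=\omega^2\psi,\qquad V=r_{xx}/r=ff'/r\ge0.\tag{3.1}$$

The potential decays exponentially at the horizon and as $x^{1-D}$ at infinity, so $\int(1+|x|)V\,dx<\infty$.

Let $\psi_\pm$ be the solutions that approach $e^{\pm i\omega x}$ as $x\to\pm\infty$. The transmission amplitude is $\tau=2i\omega/W$, where $W=\psi_-\partial_x\psi_+-\psi_+\partial_x\psi_-$, and $\Gamma=|\tau|^2$. At zero frequency,

$$\psi_-=r/r_h,\qquad\psi_+=\chi(r)\equiv r\int_r^\infty\frac{d\tilde r}{\tilde r^2f(\tilde r)},\qquad W=-1/r_h.\tag{3.2}$$

Since $W$ is continuous in $\omega$ for such potentials [10], in every dimension

$$\Gamma=4r_h^2\omega^2\,(1+o(1))\qquad(\omega\to0).\tag{3.3}$$

For $D=4$ this is the familiar s-wave result used in [2].

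We will also need a uniform bound. The function $j=e^{-i\omega x}\psi_+$ satisfies

$$j(x)=1+\int_0^\infty ds\,\frac{e^{2i\omega s}-1}{2i\omega}\,V(x+s)\,j(x+s).\tag{3.4}$$

The modulus of the kernel is largest at $\omega=0$, where the kernel is positive. Iterating this equation and its counterpart for $\psi_-$ gives

$$|\psi_+|\le\chi,\qquad|\psi_-|\le r/r_h\qquad\text{for all real }\omega.\tag{3.5}$$

### 3.2 A string carrying a classical flux

The Nambu–Goto equations have the exact solution $X^1=\beta v$, which is the trailing string of [5] in the present geometry. Its induced metric is $-(f-\beta^2)dv^2+2\,dv\,dr$, and its outward energy flux is $P=-\mu\beta^2$. The world-sheet horizon lies at $f=\beta^2$, so by (2.2) its surface gravity is

$$\kappa\,(1+P/\mu)^\nu.\tag{3.6}$$

A flux falling into the hole cools the string. This suggests that the outward Hawking flux will heat it, and (3.6) will serve as a check on the quantum calculation.

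## 4. Quantization

### 4.1 The vacuum state and the regulator

We work in the Unruh state [11]. It is stationary, has no quanta incoming from infinity, and is nonsingular across the future horizon. We use the standard consequence that its renormalized local expectation values are smooth there in the coordinates $(v,r)$.

Following [8], we use dimensional regularization. We add $d-2$ flat directions to spacetime and extend the world sheet along them. This preserves covariance and sets Jacobians and other $\delta(0)$ terms to zero.

For one angular component of the free theory, define

$$G=\mu\langle\theta^2\rangle,\qquad C=\mu r^2\langle(\partial\theta)^2\rangle=\tfrac12\,(r^2fG')'.\tag{4.1}$$

The last equality follows from the field equation $\nabla^a(r^2\partial_a\theta)=0$ and holds for every $d$. The only divergence of $\langle\psi^2\rangle=r^2G$ is a constant, so covariant subtraction schemes differ only by a constant. We may therefore take

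$$r^2G=\int_0^\infty\frac{d\omega}{4\pi\omega}\left[\Gamma|\psi_-|^2+\Gamma|\psi_+|^2\coth\frac{\omega}{2T_H}-2\cdot\mathbf 1_{\omega>\Lambda\sqrt f}\right],\tag{4.2}$$

where $\Lambda$ is a fixed proper frequency. Restoring the pole, or changing $\Lambda$, has the effect

$$G\to G+L/r^2\tag{4.3}$$

with $L$ constant. We will see that $L$ drops out of the flux.

For an internal field, $\mu\langle X^2\rangle$ equals $(4\pi)^{-1}$ times the logarithm of the conformal factor, plus a harmonic function. The analogue of $C$ is then $C_X=\tfrac12\mu\,\Box\langle X^2\rangle=-R/8\pi$.

### 4.2 The stress tensor

The stress tensor of the free fluctuations is

$$T_{ab}=\mu\left\langle M_{ab}-\tfrac12g_{ab}\,{\rm tr}M\right\rangle,$$

where the trace is $d$-dimensional. Its two-dimensional trace $\Theta$ comes entirely from the extra directions $z$.

For a canonical field with wave operator $-\Box+U$, the heat kernel coefficient $a_1=R/6-U$ gives

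$$\sum_z\langle(\partial_z\psi)^2\rangle=\frac{(d-2)\,a_1}{8\pi}\int_0ds\,s^{-d/2}+O(d-2)\;\to\;-\frac{a_1}{4\pi}.$$

Each field thus contributes $a_1/4\pi$ to $\Theta$, the known anomaly of a dilaton-coupled scalar [12]. The $n$ angular fields have $U=f'/r=R/n$, and the internal ones have $U=0$. Hence

$$\Theta=(n+N-6)\,R/24\pi.\tag{4.4}$$

The field equations give $\nabla^aT_{ab}=-nC\,\partial_b\ln r$, which we integrate in the manner of Christensen and Fulling [13]. The $v$ component states that the flux is constant:

$$T^{rr}-fT^{rv}=-P_0.\tag{4.5}$$

The $r$ component is $(T^{rv})'+\tfrac12f'T^{vv}=-nC/r$. Eliminating $T^{vv}$ with $\Theta=2T^{rv}-fT^{vv}$ turns it into $(fT^{rv})'=\tfrac12f'\Theta-nfC/r$. Regularity at the horizon then gives

$$fT^{rv}=\frac{n+N-6}{96\pi}\,(4\kappa^2-f'^2)-n\int_{r_h}^r\frac{fC}{\tilde r}\,d\tilde r.\tag{4.6}$$

The whole stress tensor is therefore fixed by $P_0$ and the single function $G$.

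### 4.3 The corrected wave equation

At first order the two-point function is corrected by contracting two legs of a quartic vertex with each other. This self-energy is real and local. It adds quadratic terms to the action and produces no noise term.

Write $\phi^i_a$ for $r\partial_a\theta^i$ or $\partial_aX^i$, and let $c^i_{ab}=\langle\phi^i_a\phi^i_b\rangle$ with no sum on $i$. The contractions are

$$({\rm tr}M)^2\to2\langle{\rm tr}M\rangle\,{\rm tr}M+4\sum_ic^{i\,ab}\phi^i_a\phi^i_b,$$

$${\rm tr}M^2\to2\langle M^{ab}\rangle M_{ab}+2\sum_i\left(c^{i\,ab}+g^{ab}\,{\rm tr}\,c^i\right)\phi^i_a\phi^i_b.$$

The terms in $c^{i\,ab}$ cancel in the combination that appears in (2.4), leaving

$$\tfrac18({\rm tr}M)^2-\tfrac14{\rm tr}M^2\to-\frac1{2\mu}\left[T^{ab}M_{ab}+C\,{\rm tr}M^\theta+C_X\,{\rm tr}M^X\right].\tag{4.7}$$

The vertex due to the curvature of the sphere gives

$$\mu r^2(\theta\cdot\partial\theta)^2\to r^2G(\partial\theta)^2+C\theta^2+(n+1)\,r^2\partial^aG\;\theta\cdot\partial_a\theta\;\simeq\;r^2G(\partial\theta)^2-nC\theta^2.\tag{4.8}$$

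In the last step we integrated by parts and used (4.1).

The substitution $\theta=(1-nG/2\mu)\vartheta$ changes $r^2(\partial\theta)^2$ into $r^2(1-nG/\mu)(\partial\vartheta)^2+nC\vartheta^2/\mu$, up to a total derivative. This removes the mass term in (4.8), as rotational invariance requires. Collecting terms, we have to first order

$$S_{\rm eff}=-\frac\mu2\int dv\,dr\;E^{ab}\left(r^2Z\,\partial_a\vartheta\cdot\partial_b\vartheta+Z_X\,\partial_aX\cdot\partial_bX\right),\tag{4.9}$$

where

$$E^{ab}=g^{ab}-\frac{T^{ab}}\mu,\qquad Z=1-\frac1\mu\left[C+(n-1)G+\frac{\lambda DR}{2n}\right],\qquad Z_X=1-\frac1\mu\left[C_X+\frac{\lambda R}2\right].\tag{4.10}$$

All the modes share the light cone of $E^{ab}$.

The same action gives the energy flux. The radial Noether current is $-(\partial\mathcal L/\partial\varphi')\,\partial_v\varphi$, summed over the fields $\varphi$. In its quartic part, $\partial_v\varphi$ contracts with one of the other three fields and the remaining two contract with each other. This reproduces the current of the contracted action. The integrations by parts change the flux only by multiples of $\partial_v\langle\theta^2\rangle=0$.

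It remains to find the Hawking radiation of the Gaussian theory (4.9).

## 5. Physical manifestations of the interactions

### 5.1 Wandering of the string

The expansion makes sense only if $G$ is infrared finite. The mean square angular displacement is $\langle\xi^2\rangle=nr^2G/\mu$. By (4.2) and (3.5), the part due to Hawking quanta satisfies

$$\langle\xi^2\rangle_H=\frac n\mu\int_0^\infty\frac{d\omega}{2\pi\omega}\,\frac{\Gamma\,|\psi_+|^2}{e^{\omega/T_H}-1}\le\frac{nJ}{\mu}\,\chi(r)^2,\qquad J=\int_0^\infty\frac{d\omega}{2\pi\omega}\,\frac{\Gamma}{e^{\omega/T_H}-1}.\tag{5.1}$$

The constant $J$ is finite by (3.3). Since $|\psi_+|\to1$ at large $r$, dominated convergence gives $\langle\xi^2\rangle_H\to nJ/\mu$.

There is thus no angular random walk. The linear divergence of [1] results from setting $\Gamma=1$, whereas the long waves that would produce it are reflected back into the hole. It survives in the internal directions, but these enter (2.4) only through derivatives. A finite width at the horizon was found for the equilibrium state in [2].

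The rest of (4.2) is the ground-state term. After the rotation $\omega=ik$ it becomes

$$\int_0^\infty\frac{dk}\pi\left[g_k(x,x)-\frac{\mathbf 1_{k>\Lambda\sqrt f}}{2k}\right],$$

where $g_k$ is the Green function of $-\partial_x^2+V+k^2$. Positivity of $V$ gives $g_k(x,x)\le1/2k$, and monotonicity in $k$ gives $g_k(x,x)\le g_0(x,x)=r\chi$. This term therefore grows at most logarithmically with $r$.

It is also the regular part of a Euclidean Green function. On the scale of $x$ itself the potential is a small smooth perturbation, since $x^2V\to0$. Rescaling then shows that each radial derivative gains a factor $1/r$. The same holds for (5.1), as one sees by differentiating (3.4). Thus at large $r$

$$G=O(r^{-2}\ln r),\qquad C=O(r^{-2}\ln r),\tag{5.2}$$

and these estimates may be differentiated.

### 5.2 The temperature of the string

Let $y=E^{rr}$ and $w=E^{rv}$. Flux conservation (4.5) becomes

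$$y=P_0/\mu+fw,\tag{5.3}$$

where $w=1+O(1/\mu)$ is smooth across $r_h$. The horizon of (4.9) is the zero $r_s$ of $y$. To first order it lies at

$$f(r_s)=-P_0/\mu.\tag{5.4}$$

For a mode proportional to $e^{-i\omega v}$, the wave equation has a regular singular point at $r_s$. Its exponents are $0$ and $i\omega/\kappa_s$, where

$$\kappa_s=\frac{y'}{2w}\bigg|_{r_s}=\left[\frac{f'}2+\frac{fw'}{2w}\right]_{r_s}.\tag{5.5}$$

The factors $r^2Z$ and $Z_X$ do not affect the exponents.

The outgoing mode $(r-r_s)^{i\omega/\kappa_s}$ is now treated in the usual way [11]. A state that is nonsingular across the horizon is the vacuum of the modes continued analytically around $r_s$. Their amplitudes on the two sides have the ratio $e^{-\pi\omega/\kappa_s}$. The occupation number of the exterior outgoing modes is therefore $(e^{2\pi\omega/\kappa_s}-1)^{-1}$.

The last term of (5.5) is of second order, because both $f(r_s)$ and $w'$ are of first order. Equations (2.2) and (5.4) then give

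$$T_s=\frac{\kappa_s}{2\pi}=T_H\left(1+\nu\,\frac{P_0}\mu\right).\tag{5.6}$$

The displacement of the horizon can be absorbed into a smooth redefinition of $r$, so it does not make the perturbation expansion singular. The change in $\kappa_s$ cannot be absorbed, since $v$ is normalized at infinity.

Only the conserved flux enters (5.6). The quantities $G$, $\Theta$, $\Lambda$ and $\lambda$ have all dropped out. The coefficient agrees with the classical result (3.6), with the sign of the flux reversed. If radiation is also sent in from infinity, $P_0$ in (5.6) is replaced by the net flux. The shift then vanishes in the Hartle–Hawking state, as it must, because interacting fields in equilibrium with a black hole are exactly at $T_H$ [14].

For a cosmic string with $D=4$ and $N=0$, Frolov and Fursaev give $P_0\simeq3.24/(1920\pi r_h^2)$. Hence $T_s/T_H-1\simeq1.07\times10^{-3}/\mu r_h^2$. With the 22 internal directions of the critical bosonic string, the shift is $0.465\,\alpha'/r_h^2$.

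### 5.3 Energy radiated onto the string

To find the greybody factors we put (4.9) in static form. Let $\Delta=\det E^a{}_b=1-\Theta/\mu$, and define new coordinates by

$$dt=dv-\frac wy\,dr,\qquad dx=\frac{\sqrt\Delta}{y}\,dr.$$

The Killing vector is unchanged, so $\omega$ is still the energy at infinity. The angular part of the action becomes

$$\frac\mu2\int dt\,dx\;\rho^2\left(\vartheta_t^2-\vartheta_x^2\right),\qquad\rho^2=r^2Z\sqrt\Delta.\tag{5.7}$$

The potential is now $\rho_{xx}/\rho$.

For an internal mode, $\rho^2=Z_X\sqrt\Delta$ differs from one by a constant multiple of $R/\mu$. The reflection amplitude is of order $1/\mu$, uniformly in $\omega$, so the reflection probability vanishes at first order. These modes therefore carry

$$P_{\rm int}=\frac{\pi N}{12}T_H^2\left(1+2\,\frac{D-2}{D-3}\,\frac{P_0}\mu\right).\tag{5.8}$$

For an angular mode we need the change $\sigma$ of $\ln\rho$ at fixed $x$. By (5.3), $dr/dx=f+q$, where

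$$q=\frac1\mu\left(P_0-fT^{rv}+\tfrac12f\Theta\right).\tag{5.9}$$

The change of $r$ at fixed $x$ obeys $\partial_x\delta r=f'\delta r+q$, so $\delta r=f\int^rq\,d\tilde r/f^2$. Thus

$$\sigma=\frac fr\int^r\frac{q}{f^2}\,d\tilde r-\frac1{2\mu}\left[C+(n-1)G+\frac\Theta2+\frac{\lambda DR}{2n}\right].\tag{5.10}$$

The integration constant only translates $x$ and does not affect $\Gamma$.

The potential changes by $\delta V=r^{-2}\partial_x(r^2\partial_x\sigma)$, and the Wronskian by $\delta W=-\int\delta V\,\psi_+\psi_-\,dx$. From $\tau=2i\omega/W$ we obtain

$$\delta\Gamma(\omega)=\frac\Gamma\omega\;{\rm Im}\left[\tau\int_{-\infty}^\infty dx\;\frac{\psi_+\psi_-}{r^2}\,\partial_x\!\left(r^2\partial_x\sigma\right)\right].\tag{5.11}$$

Each outgoing mode has the occupation number found in section 5.2 and reaches infinity with probability $\Gamma+\delta\Gamma$. This establishes (1.2), provided that (5.11) is finite.

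Consider first the ultraviolet. Under (4.3), $C$ changes by $-L(f/r)'$. By (4.6) and (5.9), $q$ then changes by $-nLf^2/2\mu r^2$. Up to a translation of $x$, the first term of (5.10) changes by $nLf/2\mu r^2$. The bracket in (5.10) changes by

$$L\left[-\frac{f'}r+\frac f{r^2}+\frac{n-1}{r^2}\right]=\frac{nLf}{r^2},$$

where we used the Einstein equation $rf'=(n-1)(1-f)$. The two changes cancel in $\sigma$. The power is therefore independent of $\Lambda$, and $\lambda$ needs no renormalization at this order. The divergence is only a redefinition of the radial coordinate.

Consider next the infrared. Near the horizon, $\sigma$ is a smooth function of $r$ plus a smooth multiple of $f\ln f$, so $\delta V=O(|x|e^{2\kappa x})$. At large $r$, (5.2) shows that $q$ tends to a constant with corrections $O(r^{-2}\ln r)$. Then $\sigma$ tends to a constant with corrections $O(r^{-1}\ln r)$, and $\delta V=O(r^{-3}\ln r)$.

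Since $r\chi=O(1+|x|)$, the bounds (3.5) give

$$|\delta\Gamma|\le\frac{\Gamma^{3/2}}\omega\int dx\;|\delta V|\,\frac{r\chi}{r_h}\le\frac{A}{\mu r_h^2}\,\min\left(\omega^2r_h^2,\frac1{\omega r_h}\right),\tag{5.12}$$

where $A$ is a finite constant depending on $D$, $N$ and $\lambda$. The frequency integral in (1.2) converges. The correction to the power is of relative order $1/\mu r_h^2$, with no dependence on the length of the string or the lifetime of the black hole.

### 5.4 All orders at large central charge

When $N\gg D$ the internal modes dominate the flux, and the natural expansion parameter is

$$\varepsilon=\frac{\pi NT_H^2}{12\mu}=\frac{N\kappa^2}{48\pi\mu}.$$

Higher orders in $\varepsilon$ depend on the couplings omitted from (2.3), so summing them requires a choice. We take the $T\bar T$ deformation of the $N$ free fields, whose classical action is that of Nambu and Goto [15].

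At large central charge, its stress tensor on a curved surface is conserved and obeys the trace relation $\Theta=NR/24\pi+\det(T^a{}_b)/\mu$ [16]. In terms of $E^{ab}=g^{ab}-T^{ab}/\mu$ these equations are

$$\nabla_aE^{ab}=0,\qquad\det E^a{}_b=1+2\varepsilon f''/\kappa^2.\tag{5.13}$$

They define the model of this subsection. Without the anomaly term they hold for the classical string, for which $E^{ab}=\sqrt{-\gamma}\,\gamma^{ab}$. Their characteristics are the null curves of $E^{ab}$. Such deformations have been studied on black hole backgrounds in equilibrium, for example in [17], but we have not found the evaporating solution in the literature.

We seek a stationary solution with outward flux $P=\mu p$, where $0<p<1$. It must have no incoming radiation, and must be smooth from infinity through a horizon at which $y=E^{rr}$ vanishes. With $w=E^{rv}$, the equations read

$$y=p+fw,\qquad w'=-\tfrac12f'E^{vv},\qquad w^2-yE^{vv}=1+2\varepsilon f''/\kappa^2.$$

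Eliminating $E^{vv}$ gives $(fw^2+2pw)'=(f+\varepsilon f'^2/\kappa^2)'$.

With no incoming radiation, $T_{ab}\to P\,\partial_au\,\partial_bu$ at infinity, where $u=v-2r$. Thus $w\to1-2p$, which fixes the integration constant:

$$fw^2+2pw=f+\varepsilon f'^2/\kappa^2-2p.$$

Multiplying by $f$ and adding $p^2$, we obtain

$$y^2=(f-p)^2+4\varepsilon f(1-f)^{2\nu}.\tag{5.14}$$

The right side is positive for $0\le f\le1$. Hence $y$ remains positive outside the black hole and equals $p$ at $f=0$, so that $w=(y-p)/f$ is smooth there. Inside, we set $f=-s^2$ with $s>0$ and factorize:

$$y^2=\big[p-F(s)\big]\left[p+s^2+2\sqrt\varepsilon\,s(1+s^2)^\nu\right],\qquad F(s)=2\sqrt\varepsilon\,s(1+s^2)^\nu-s^2.$$

The second factor is positive. For $y$ to be smooth at its first zero, $p-F$ must have a multiple zero there. With $z=s^2$, the conditions $dF/ds=0$ and $p=F$ become

$$\varepsilon=\frac{z}{(1+z)^{2\nu-2}\,[1+(2\nu+1)z]^2},\qquad\frac P\mu=\frac{z\,[1-(2\nu-1)z]}{1+(2\nu+1)z}.\tag{5.15}$$

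The first expression increases from zero to a maximum $\varepsilon_c$ and then decreases to zero. The maximum is at the positive root $z_c$ of

$$(4\nu^2-1)z^2+2(2\nu-1)z=1.$$

For $\varepsilon<\varepsilon_c$, the function $F$ has a nondegenerate maximum at some $z<z_c$, followed by a minimum. The minimum is excluded, because $p-F$ would already have had a simple zero at smaller $s$. At the maximum, $y$ continues smoothly through zero, and so do $w$ and $E^{vv}=-2w'/f'$. The solution therefore exists and is unique, and its power is (5.15) with $0<z<z_c$. For $\varepsilon>\varepsilon_c$, $F$ has no critical point and there is no such solution.

Expanding (5.15) gives

$$P/\mu=\varepsilon+2\nu\varepsilon^2+(10\nu^2-\nu)\varepsilon^3+\dots\tag{5.16}$$

The second term reproduces (5.8), by an argument that uses neither mode functions nor Wick contractions.

In four dimensions $z_c=(2\sqrt6-3)/15$. Stationary emission ends at $\varepsilon_c\simeq0.0374$, where $P\simeq0.0481\,\mu$, about 29% above the quadratic prediction. In terms of the Hagedorn temperature $T_{\rm Hag}=(3\mu/\pi N)^{1/2}$, this point is $T_H\simeq0.387\,T_{\rm Hag}$.

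In the limit $\nu\to1$ of large $D$, the parameter $z$ can be eliminated:

$$\frac P\mu=\frac{(1-12\varepsilon)^{3/2}-1+18\varepsilon}{54\,\varepsilon}.\tag{5.17}$$

Here the endpoint is $P=\mu/9$, at $T_H=T_{\rm Hag}/\sqrt3$.

## 6. Discussion

Radiation hotter than its source may look paradoxical. The outward Hawking flux is matched at the horizon by an inward flux of negative energy, which widens the light cone of $E^{ab}$. The world-sheet horizon then lies slightly inside $r_h$, where $f'$ is larger. The displacement $P_0/2\kappa\mu$ is much smaller than the string length, and we draw no conclusion about access to the interior. The second law is respected, since an internal mode carries entropy at a rate $2/T_s$ times its power, while the black hole loses entropy at $1/T_H$ times that power.

The results have different ranges of validity. The temperature (5.6) and the internal power (5.8) hold at first order for any string described by (2.3). The angular power depends also on $\lambda$. We have reduced it to convergent integrals but have not evaluated them numerically. The terms of (5.16) beyond $\varepsilon^2$, and the endpoint $\varepsilon_c$, belong to the $T\bar T$ model. In that model they give a sharp form to the melting limit estimated in [2,3], but they do not tell us what happens beyond it.

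We have also held the background fixed. Gravitational back-reaction is negligible compared with (5.6) when $G_N\mu\ll r_h^{D-4}$. For a fundamental string the black hole solution may itself receive static corrections of order $\alpha'$. These change $T_H$ and add to $\sigma$, but leave the ratio $T_s/T_H$ unchanged at first order.

At the next order the self-energy is no longer local, and outgoing quanta can scatter inelastically from those reflected by the barrier. It would be interesting to know whether a single temperature still describes the spectrum once they do.
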